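\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremp}{Theorem 1$'$}
\newtheorem*{hyp}{Hypothesis HL}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The Hardy--Littlewood--Chowla conjecture\\ below the average gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A sieve can show that an integer has few prime factors, but on its own it cannot tell whether their number is even or odd. The usual test of this \emph{parity phenomenon} is the behaviour of Liouville's function $\lambda(n)=(-1)^{\Omega(n)}$ next to a prime $p$. Pintz \cite{Pin} proved that $\lambda(p+d)=-1$ infinitely often for some even $d$ with $0<|d|\le16$. For one prime and one shift, the problem was settled in preprints of 2026. Following the work of OpenAI \cite{OA1,OA2,OA3}, L\"u, Wang and Wu \cite{LWW} showed that $\sum_{p\le x}\mu(p+2)=o(\pi(x))$. Quantitative forms are due to Lichtman \cite{Lic2} and Hughes \cite{Hug}, who also treats $\lambda$ and every fixed shift.

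These results do not say how $\lambda$ behaves next to twin primes, or at two places next to one prime. The \emph{Hardy--Littlewood--Chowla conjecture} predicts that, for $k,s\ge1$ and distinct integers $h_1,\dots,h_k,d_1,\dots,d_s$,
\begin{equation}\label{hlc}
C(x;d_1,\dots,d_s):=\sum_{n\le x}\prod_{i=1}^k\Lambda(n+h_i)\prod_{j=1}^s\lambda(n+d_j)=o(x).
\end{equation}
(Both functions are taken to vanish at nonpositive integers.) We know of no unconditional proof of a nontrivial case with $k+s\ge3$; for results assuming a Siegel zero see \cite{TT}. Lichtman and Ter\"av\"ainen \cite{LT}, improving \cite{Lic1}, proved \eqref{hlc} for almost all $d_1\le H$ with $H$ as small as $(\log x)^{k+\ve}$.

The exponent $k$ is a natural barrier. The intervals of length $H$ that follow the prime $k$-tuples cover a proportion $O(H/(\log x)^k)$ of the integers. For much smaller $H$ they could all lie in the exceptional set of the Matom\"aki--Radziwi\l\l\ theorem \cite{MR}. We show that they do not, and replace $k+\ve$ by $\ve$.

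\begin{theorem}\label{th1}
Fix distinct integers $h_1,\dots,h_k$. For large $x$, uniformly in $2\le H\le(\log x)^{k+1}$ and in $d_2,\dots,d_s$,
\[
\frac1H\sum_{1\le d_1\le H}|C(x;d_1,\dots,d_s)|\ll x\,\frac{\sqrt{\log\log x}}{\log H}.
\]
In particular, for all $k$, $s$ and $0<\ve\le1$, the estimate \eqref{hlc} holds for almost all $d_1\le(\log x)^\ve$.
\end{theorem}

For a single prime the result takes the following form.

\begin{theoremp}
Let $H\le(\log x)^2$ and $\log H/\sqrt{\log\log x}\to\infty$.

{\rm(i)} We have $\sum_{d\le H}\lambda(p+d)=o(H)$ for almost all primes $p\le x$.

{\rm(ii)} Fix $s$. For almost all $(d_1,\dots,d_s)\in[1,H]^s$, each sign pattern occurs as $(\lambda(p+d_1),\dots,\lambda(p+d_s))$ for $(2^{-s}+o(1))\pi(x)$ primes $p\le x$.
\end{theoremp}

If the primes are replaced by sifted numbers, no averaging over the shifts is needed. For a set $\cH=\{h_1,\dots,h_k\}$ of $k$ integers put $P_\cH(n)=\prod_i(n+h_i)$. Let $\nu_p$ be the number of classes modulo $p$ met by $\cH$, and call $\cH$ \emph{admissible} if $\nu_p<p$ for every $p$. We write $P^-(n)$ for the least prime factor of $n$, $n\sim x$ for $x<n\le2x$, and
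\[
V(z)=\prod_{p\le z}\Bigl(1-\frac{\nu_p}p\Bigr),\qquad
\eta(x)=\exp\bigl(-65(k+1)\sqrt{\log\log x}\bigr).
\]
Note that $x^{\eta(x)}=\exp((\log x)^{1-o(1)})$.

\begin{theorem}\label{th2}
Let $\cH$ be admissible and let $d\ne d'$ be fixed integers outside $\cH$. Uniformly for $z\le x^{\eta(x)}$, each of the four sign patterns occurs as $(\lambda(n+d),\lambda(n+d'))$ for $(\frac14+o(1))V(z)x$ of the integers $n\sim x$ with $P^-(P_\cH(n))>z$.
\end{theorem}

These statements follow from two more general ones. The first says that a binary correlation of multiplicative functions hardly notices the sifting of other shifts by large primes.

\begin{theorem}\label{th3}
Let $\cH,d,d'$ be as in Theorem~\ref{th2}, let $f,g$ be multiplicative with $|f|,|g|\le1$, and put
\[
A(x,z)=\frac1{V(z)x}\sum_{\substack{n\sim x\\P^-(P_\cH(n))>z}}f(n+d)g(n+d').
\]
Then, uniformly in $f$, $g$ and $3\le v\le z\le x^{\eta(x)}$,
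\[
A(x,z)=A(x,v)+O\bigl(\exp(-\sqrt{\log\log v})\bigr).
\]
\end{theorem}

For fixed $v$ the sum $A(x,v)$ runs over finitely many fixed residue classes. It tends to $1$ if $f=g=1$. It tends to $0$ if $\{f,g\}=\{\lambda,1\}$, by the prime number theorem in progressions. It also tends to $0$ if $f=g=\lambda$, by the two-point Chowla theorem (\cite[Theorem 1.1]{OA1}, \cite[Corollary 9]{Hug}):
\begin{equation}\label{chowla}
\sum_{n\le x}\lambda(a_1n+b_1)\lambda(a_2n+b_2)=o(x)
\end{equation}
for fixed integers $a_1,a_2\ge1$ and $b_1,b_2$ with $a_1b_2\ne a_2b_1$. Letting $v\to\infty$ gives Theorem~\ref{th2}.

\begin{theorem}\label{th4}
Fix $\cH$ and $0<c<1$. For large $x$, $2\le H\le(\log x)^{2k+2}$ and any complex numbers $b_d$ with $|b_d|\le1$,
\[
\sum_{\substack{n\sim x\\P^-(P_\cH(n))>x^c}}\Bigl|\sum_{1\le d\le H}b_d\lambda(n+d)\Bigr|
\ll\frac{Hx}{(\log x)^k}\cdot\frac{\sqrt{\log\log x}}{\log H}.
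\]
\end{theorem}

To deduce Theorem~\ref{th1}, let $b_d$ be the sign of $C(x;d,d_2,\dots,d_s)$. Discard the higher prime powers and the range $n\le\sqrt x$, and use Theorem~\ref{th4} with $c=1/2$ on dyadic blocks. For $\cH=\{0\}$, the choice $b_d=1$ gives part (i) of Theorem~1$'$. Part (ii) follows like Theorem~\ref{th1} once the indicator of a sign pattern is multiplied out.

\begin{rema}
Theorems~\ref{th1} and~\ref{th4} hold for $\mu$ with the same proofs. Theorems~\ref{th1}, 1$'$, \ref{th3} and~\ref{th4} use neither \eqref{chowla} nor any other result of the 2026 preprints.
\end{rema}

\begin{rema}
We fall short of an unconditional proof of \eqref{hlc} for fixed shifts, and we prove nothing about the existence of twin primes. Section~\ref{sec5} describes where the method stops.
\end{rema}

\section{Conditional theorems}\label{sec2}

The method reaches true primes and fixed shifts if the prime tuples conjecture holds with some uniformity. Let $\Lambda'(n)=\log n$ for prime $n$, and $\Lambda'(n)=0$ otherwise.

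\begin{hyp}
There is an $\ve>0$ such that the following holds for all large $y$. Take any $s\le(\log y)^\ve$ pairwise non-proportional integer forms $a_in+b_i$ with $a_i\ge1$ and $a_i,|b_i|\le\exp((\log y)^\ve)$. Let $\rho(p)$ be the number of roots of their product modulo $p$. Then
\[
\Bigl|\sum_{n\le y}\prod_{i\le s}\Lambda'(a_in+b_i)-y\prod_p\frac{1-\rho(p)/p}{(1-1/p)^s}\Bigr|
\le y\exp(-(\log y)^\ve).
\]
\end{hyp}

The hypothesis concerns only forms with coefficients $y^{o(1)}$. It therefore gives no direct information about the factorization of a typical $n+d$. Put $\mathfrak S(\cH)=\prod_p(1-\nu_p/p)(1-1/p)^{-k}$.

\begin{theorem}\label{th5}
Assume Hypothesis HL. In the notation of Theorem~\ref{th3}, uniformly in $f$, $g$ and $3\le v\le\log x$,
\[
\frac1x\sum_{n\sim x}f(n+d)g(n+d')\prod_{i=1}^k\Lambda(n+h_i)
=\mathfrak S(\cH)A(x,v)+O\bigl(e^{-\sqrt{\log\log v}}\bigr).
\]
\end{theorem}

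Evaluating $A(x,v)$ as before, we obtain the following. (For inadmissible $\cH$, \eqref{hlc} is trivial.)

\begin{cor}
Hypothesis HL implies \eqref{hlc} for every $k$, for $s\le2$, and for all fixed distinct shifts. For example, it implies that $\lambda(p+4)=-1$ for asymptotically half of the twin prime pairs $p,p+2$, and that $\lambda(p^2-1)=-1$ for asymptotically half of all primes.
\end{cor}

\section{Proofs of Theorems~\ref{th3} and~\ref{th5}}\label{sec3}

We multiply $n+d$ and $n+d'$ by a common factor $m$ and regard the two products as the ends of an edge in a graph. This dilation is the one used by Tao \cite{Tao}. The study of the graph through high traces is due to Helfgott and Radziwi\l\l\ \cite{HeR} and was developed by Pilatte \cite{Pil}. Multipliers with abnormally many prime factors, which make the degrees large, come from \cite{OA1,OA2}.

In those works the graph itself has to be shown to expand. Here we place the sieve weight, minus its mean, on the edges, where it acts like a random sign. A closed walk then cancels unless each of its steps shares a sifted number with another step. The remaining walks are easy to count, and no expansion is needed.

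Throughout, $\cH$ is fixed, implied constants may depend on it, and $r$ is a large integer. Put
\begin{gather*}
K=e^r,\qquad \ell=\lceil e^{7r}\rceil,\qquad w=\exp(e^{15r}),\qquad E=e^{r^2/(2k+2)},\\
\cQ=\{p:\ e^{r^2}<p\le\exp(e^{5r})\}.
\end{gather*}
Then $4r\le\sum_{p\in\cQ}1/p\le5r$. Let $\omega^*(u)$ be the number of primes of $\cQ$ dividing $u$, and let $P(z)=\prod_{p\le z}p$. We assume that
\begin{equation}\label{standing}
x\ge w,\qquad d\ne d',\qquad d,d'\notin\cH,\qquad |d|,|d'|\le e^{r^2/2}.
\end{equation}

We first recall Brun's upper bound \cite[Theorem 2.2]{HR}.

\begin{lemma}\label{brun}
For each prime $p\le x$ remove $\rho(p)\le k+1$ residue classes modulo $p$. Then $\ll_k x\exp(-\sum_{p\le x}\rho(p)/p)$ integers $n\sim x$ remain.
\end{lemma}

It implies that, for $2\le z\le x$,
\begin{equation}\label{few}
\#\{n\sim x:\ P^-(P_\cH(n))>z,\ \omega^*(n+d)<r\}\ll xe^{-r}(\log z)^{-k}.
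\end{equation}
Indeed $\one_{\omega^*(u)<r}\le2^r2^{-\omega^*(u)}$, and $2^{-\omega^*(u)}$ is the probability that a uniformly random subset of $\cQ$ contains no prime factor of $u$. No prime of $\cQ$ divides any $d-h_i$. Applying Lemma~\ref{brun} to each subset and averaging, we gain the factor $2^r\prod_{p\in\cQ}\frac12(1+e^{-1/p})\ll2^re^{-2r}$.

The next lemma is a form of Brun's pure sieve, or of the Kubilius model. Let $\mathcal Y$ be a finite nonempty set of integers. Call $\phi:\mathbb Z\to\mathbb C$ \emph{$z$-local} (with respect to $\mathcal Y$) if $|\phi|\le1$ and $\phi(N)$ depends only on the array
\[
\gcd(N+y,p^2)\qquad(y\in\mathcal Y,\ p\le z).
\]
The mean of a periodic function is denoted by $\E$.

\begin{lemma}\label{local}
Let $z$ be large, let $\phi$ be $z$-local, and let $R\ge50|\mathcal Y|\log\log z$ be an integer. There are functions $\phi_1,\phi_2$ with
\[
|\phi-\phi_1|\le\phi_2,\qquad \E\phi_2\le e^{-R}.
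\]
Each is a linear combination of indicators of residue classes to moduli $q\mid P(z)^2$, $q\le z^{2R}$, with coefficients of total absolute value at most $z^{4R}$. Consequently, for every interval $I$ of integers,
\begin{equation}\label{equi}
\sum_{N\in I}\phi(N)=|I|\,\E\phi+O(|I|e^{-R}+z^{4R}).
\end{equation}
\end{lemma}

\begin{proof}
Regard $\phi$ as a function of the array, equal to $0$ on arrays that do not occur. For a set $S$ of primes $p\le z$, let $\phi_S(N)$ be its value after all entries with $p\notin S$ are replaced by $1$. Put
\[
D_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\phi_{S'}.
\]
This function has period $\prod_{p\in S}p^2$ and is bounded by $2^{|S|}$. Let $T(N)$ be the set of $p\le z$ dividing $\prod_y(N+y)$. Then $\phi(N)=\sum_{S\subseteq T(N)}D_S(N)$.

Let $\phi_1$ be the part of this sum with $|S|<R$, and write $t=|T(N)|$. If $t<R$, then $\phi(N)=\phi_1(N)$. Otherwise $\binom tj\le\binom tR\binom Rj$ for $j\le R$, and so
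\[
|\phi(N)-\phi_1(N)|\le1+\sum_{j<R}2^j\binom tj\le3^R\binom tR=:\phi_2(N).
\]
By the Chinese remainder theorem,
\[
\E\phi_2\le\frac{3^R}{R!}\Bigl(\sum_{p\le z}\frac{|\mathcal Y|}p\Bigr)^R\le\Bigl(\frac{6e}{50}\Bigr)^R\le e^{-R}.
\]
There are at most $z^R$ sets $S$ with $|S|\le R$. Each gives at most $z^{2R}$ classes, with coefficients bounded by $3^R\le z^R$. Counting the members of each class in $I$ gives \eqref{equi}.
\end{proof}

We now choose the multipliers. Let $m$ run over the squarefree products of primes of $\cQ$, and put
\[
\sigma(u)=\sum_{m\mid u}K^{\omega^*(m)}=(1+K)^{\omega^*(u)},\qquad
Z=\sum_m\frac{K^{\omega^*(m)}}m.
\]
We have
\[
\sum_m\frac{K^{\omega^*(m)}}m\log m=Z\sum_{p\in\cQ}\frac{K\log p}{p+K}\le2Ze^{6r},
\]
so the $m\le\exp(4e^{6r})$ carry at least half of $Z$. Hence there is a power of two $M\le\exp(4e^{6r})$ such that the set $\mathcal M$ of our $m$ in $[M,2M)$ satisfies
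\begin{equation}\label{mass}
\sum_{m\in\mathcal M}K^{\omega^*(m)}\ge MZe^{-7r}.
\end{equation}
Put $\Delta=d'-d$, $X=6Mx$ and $U=4M|\Delta|$.

For $\mathbf m=(m_1,\dots,m_{2\ell})\in\mathcal M^{2\ell}$ put $t_0=0$ and $t_j=t_{j-1}+(-1)^{j-1}m_j\Delta$. Call $\mathbf m$ a \emph{route} if $t_{2\ell}=0$. In this section let $d_j=d$ for odd $j$ and $d_j=d'$ for even $j$. For an integer $N$ define
\begin{equation}\label{anchors}
n_j=\frac{N+t_{j-1}}{m_j}-d_j,\qquad y_{ji}=t_{j-1}+m_j(h_i-d_j),
\end{equation}
so that $m_j(n_j+h_i)=N+y_{ji}$. The $k$ distinct integers $y_{j1},\dots,y_{jk}$ are the \emph{anchors} of step $j$. A step is \emph{isolated} if it shares no anchor with any other step.

Given a route, locality refers to the set $\mathcal Y$ of all $t_j$ and $y_{ji}$. This set has at most $2\ell(k+1)$ elements, each less than $w/2$ in absolute value. Let $I\subseteq(Mx/2,X]$ be the interval of integers $N$ for which $x<n_j\le2x$ for all $j$. Let $\mathcal C$ be the set of $N$ for which all $n_j$ are integers. It is empty or a single class modulo $[m_1,\dots,m_{2\ell}]$.

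Call a real function $\xi$ on the integers $n\sim x$ \emph{balanced} if $|\xi|\le E$ and
\begin{equation}\label{balanced}
\Bigl|\sum_{N\in I\cap\mathcal C}\phi(N)\prod_{j=1}^{2\ell}\xi(n_j)\Bigr|\le X\exp(-e^{14r})
\end{equation}
for every route with an isolated step and every $w$-local $\phi$ supported on $\mathcal C$. The following lemma is the core of the paper.

\begin{lemma}\label{main}
Let $\xi$ be balanced and let $f,g$ be multiplicative with $|f|,|g|\le1$. Let $|\psi|\le1$, where $\psi(n)$ depends only on which primes $p\le w$ divide which of $n+d,n+d',n+h_1,\dots,n+h_k$. Suppose that $\psi(n)=0$ unless $\omega^*(n+d)\ge r$ and $\omega^*(n+d')\ge r$. Then
\[
\sum_{n\sim x}\xi(n)\psi(n)f(n+d)g(n+d')\ll xe^{-r^2/(4k+4)}.
\]
\end{lemma}

\begin{proof}
Let $F(u)$ be the value of $f$ at the largest divisor of $u$ with no prime factor in $\cQ$. Define $G$ from $g$ in the same way. Then
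\[
f(u)=F(u)\prod_{p\in\cQ,\ p\mid u}f(p)
\]
unless $p^2\mid u$ for some $p\in\cQ$, and likewise for $g$. The exceptions affect $O(xe^{-r^2})$ values of $n$, which is negligible. We absorb the two products into $\psi$. It then suffices to estimate
\[
S=\sum_{n\sim x}\xi(n)\psi(n)F(n+d)G(n+d').
\]
For $m\in\mathcal M$, let $S_m$ be the part of $S$ in which $(n+d)(n+d')$ is coprime to $m$. Since $\omega^*(m)\le e^{7r}$, we have $S-S_m\ll Exe^{7r-r^2}\ll xe^{-r^2/2}$.

\emph{The matrix.} For each $m\in\mathcal M$ and each $n$ occurring in $S_m$, put
\[
u=m(n+d),\quad v=m(n+d'),\qquad
B(u,v)=\frac{K^{\omega^*(m)}}{\sqrt{\sigma(u)\sigma(v)}}\,\xi(n)\psi(n).
\]
The pair $(u,v)$ lies in $[1,X]^2$ and determines $(m,n)$, because $v-u=m\Delta$. All other entries of $B$ are $0$. For $a\in\mathbb Z$ let $B_a$ be the restriction of $B$ to the window $(a,a+U]\cap[1,X]$, and let $\sigma_a$ be the sum of $\sigma$ over this window.

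The pair $(u,v)$ lies in exactly $U-m|\Delta|\ge U/2$ windows. Moreover $F(u)=F(n+d)$ and $G(v)=G(n+d')$. Therefore
\[
\sum_{m\in\mathcal M}(U-m|\Delta|)K^{\omega^*(m)}S_m
=\sum_a\sum_{u,v}B_a(u,v)F(u)G(v)\sqrt{\sigma(u)\sigma(v)}.
\]
With $\|\cdot\|$ the operator norm on $\ell^2$, \eqref{mass} gives
\begin{equation}\label{reduce}
S\ll\frac{e^{7r}}{UMZ}\sum_a\|B_a\|\sigma_a+xe^{-r^2/2}.
\end{equation}

\emph{The trace.} Put $\delta=e^{-r^2/(3k+3)}$. We claim that
\begin{equation}\label{trace}
\sum_a\|B_a\|^{2\ell}\le\sum_a\operatorname{tr}(B_aB_a^*)^\ell\le2UX\delta^{2\ell}.
\end{equation}
The trace is a sum over closed walks $N_0,N_1,\dots,N_{2\ell}=N_0$, where $N_j=N+t_j$ for some route. The number of windows containing the whole walk is at most $U$ and depends only on the route. So it suffices to prove that $\sum_{\mathbf m}|T(\mathbf m)|\le2X\delta^{2\ell}$, where
\[
T(\mathbf m)=\sum_NB(N_0,N_1)\overline{B(N_2,N_1)}B(N_2,N_3)\cdots\overline{B(N_{2\ell},N_{2\ell-1})}.
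\]

The $j$th factor belongs to the pair $(m_j,n_j)$. The numbers $m_j(n_j+d)$, $m_j(n_j+d')$ and $m_j(n_j+h_i)$ all have the form $N+y$ with $y\in\mathcal Y$. As $m_j$ is squarefree, $\gcd(N+y,p^2)$ decides whether $p$ divides $(N+y)/m_j$. Thus $T(\mathbf m)$ is a sum of the kind in \eqref{balanced}. There are at most $M^{2\ell}\le\exp(9e^{13r})$ routes. Those with an isolated step therefore contribute at most $X\exp(-e^{13r})\le X\delta^{2\ell}$.

Now consider the routes with no isolated step. Call a step \emph{old} if it shares an anchor with an earlier step, and \emph{new} otherwise. The new steps have disjoint sets of anchors. Each of them shares an anchor with a later step, which is then old. So the set $J$ of old steps satisfies $2\ell-|J|\le k|J|$, that is,
\begin{equation}\label{old}
|J|\ge2\ell/(k+1).
\end{equation}

Since the walk is closed, its weight is at most $E^{2\ell}\prod_j\pi_j$ in absolute value, where
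\[
\pi_j=K^{\omega^*(m_j)}/\sigma(N_{j-1}).
\]
If the weight is not $0$, then $m_j\mid N_{j-1}$ and $\omega^*(N_{j-1})\ge\omega^*(m_j)+r$. Hence $\pi_j\le K^{-r}=e^{-r^2}$.

Fix $N$, $J$ and $m_1,\dots,m_{j-1}$. The sum of $\pi_j$ over all $m_j\mid N_{j-1}$ is at most $1$, by the definition of $\sigma$. If $j\in J$, then $t_{j-1}+m_j(h_i-d_j)$ must equal one of at most $2\ell k$ known anchors for some $i$. As $h_i\ne d_j$, this leaves at most $2\ell k^2$ values of $m_j$, and the sum is at most $2\ell k^2e^{-r^2}<1$.

We sum over $m_{2\ell},\dots,m_1$ in this order, and then over $J$ and $N\le X$. By \eqref{old} the total is at most
\[
X\Bigl(2E\bigl(2\ell k^2e^{-r^2}\bigr)^{1/(k+1)}\Bigr)^{2\ell}\le X\delta^{2\ell}.
\]
This proves \eqref{trace}.

\emph{Summing over windows.} We have $\sum_a\sigma_a\le UXZ$ and
\[
\sum_a\sigma_a^2\le U^2\sum_{u\le X}\sigma(u)^2
\le U^2X\prod_{p\in\cQ}\Bigl(1+\frac{(1+K)^2}p\Bigr)\le U^2X\exp(e^{3r}).
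\]
We use $t\le2\delta(1+(t/2\delta)^\ell)$ with $t=\|B_a\|$, followed by Cauchy's inequality and \eqref{trace}. This gives
\[
\sum_a\|B_a\|\sigma_a\le2\delta UX\Bigl(Z+\bigl(2U4^{-\ell}\exp(e^{3r})\bigr)^{1/2}\Bigr)\le4\delta UXZ,
\]
because $\log U\le5e^{6r}$ and $Z\ge1$. Now \eqref{reduce} yields $S\ll x(\delta e^{7r}+e^{-r^2/2})$, which suffices.
\end{proof}

\begin{lemma}\label{sieve}
Suppose that $w\le z\le x^{\exp(-16r)}$ and $(\log z)^k\le E$. Put $V=\prod_{w<p\le z}(1-k/p)$. Then the function
\[
\xi(n)=V^{-1}\one\bigl(p\nmid P_\cH(n)\text{ for all }w<p\le z\bigr)-1
\]
is balanced.
\end{lemma}

\begin{proof}
We have $|\xi|\le V^{-1}\le(\log z)^k\le E$. Fix a route with an isolated step $j_0$. The prime factors of $m_j$ are below $w$, so on $\mathcal C$ the value $\xi(n_j)$ equals
\[
\xi_j(N)=V^{-1}\one\bigl(p\nmid N+y_{ji}\text{ for all }i\text{ and all }w<p\le z\bigr)-1.
\]
The function $E^{-2\ell}\phi\prod_j\xi_j$ is $z$-local. Take $R=\lceil e^{15r}\rceil$ in \eqref{equi}, so that $z^{4R}\le\sqrt x\le X/w$. The functions $\phi$ and $\prod_j\xi_j$ have coprime periods. Hence the sum in \eqref{balanced} is
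\[
|I|\cdot\E\phi\cdot\E\prod_j\xi_j+O(E^{2\ell}X/w).
\]

For a set $J$ of steps, let $a(J)\le2\ell k$ be the number of distinct anchors among them. These anchors stay distinct modulo every $p>w$. Thus
\[
\E\prod_j\xi_j=\sum_J(-1)^{|J|}V^{-|J|}\prod_{w<p\le z}\Bigl(1-\frac{a(J)}p\Bigr).
\]
Adjoining $j_0$ to a set $J$ not containing it raises $a=a(J)$ by exactly $k$. This changes the sign of the term and multiplies its size by
\[
\prod_{w<p\le z}\Bigl(1-\frac{ak}{(p-a)(p-k)}\Bigr)=1+O(\ell/w).
\]
The terms therefore cancel in pairs up to this error. The sum in \eqref{balanced} is $O((2E)^{2\ell}\ell X/w)$, which is less than $X\exp(-e^{14r})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Lemma~\ref{brun} gives $A(x,z)\ll1$, so we may suppose that $v$ is large. Put
\[
r(z)=\bigl\lceil4(k+1)\sqrt{\log\log z}\bigr\rceil,\qquad w(z)=\exp(e^{15r(z)}).
\]
We claim that, for large $z\le x^{\eta(x)}$,
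\begin{equation}\label{step}
A(x,z')=A(x,w(z))+O(e^{-r(z)})\qquad(w(z)\le z'\le z).
\end{equation}
Take $r=r(z)$. Then \eqref{standing} holds, and Lemma~\ref{sieve} applies with $z'$ in place of $z$. By \eqref{few} we may delete from both sums the $n$ with $\omega^*(n+d)<r$ or $\omega^*(n+d')<r$.

The difference of what remains is $(V(w)x)^{-1}$ times the sum in Lemma~\ref{main}. Here $\xi$ is as in Lemma~\ref{sieve}, and $\psi$ is the indicator of the undeleted $n$ with $P^-(P_\cH(n))>w$. Since $V(w)^{-1}\ll e^{15kr}$, this proves \eqref{step}.

Now put $z_0=z$ and $z_{j+1}=w(z_j)$, and stop when $z_{j+1}\le v\le z_j$. The integers $r(z_0),\dots,r(z_j)$ are strictly decreasing and at least $r(v)$. We apply \eqref{step} at each stage, and twice at the last one. The errors add up to $O(e^{-r(v)})$, as required.
\end{proof}

For Theorem~\ref{th5} we need one more balanced function. Let $\Lambda_w(u)$ equal $\prod_{p\le w}(1-1/p)^{-1}$ if $(u,P(w))=1$, and $0$ otherwise.

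\begin{lemma}\label{primes}
Assume Hypothesis HL. For large $x$ and $r=r(x)$, the function
\[
\xi(n)=\prod_i\Lambda'(n+h_i)-\prod_i\Lambda_w(n+h_i)
\]
is balanced.
\end{lemma}

\begin{proof}
Each product is at most $(\log3x)^k\le E$. Fix a route, and let $\mathcal F$ be a set of forms $L_{ji}(N)=(N+y_{ji})/m_j$ with distinct anchors. We first show that
\begin{equation}\label{model}
\sum_{N\in I'}\phi(N)\prod_{L\in\mathcal F}\Lambda'(L(N))
=|I'|\,\E\Bigl(\phi\prod_{L\in\mathcal F}\Lambda_w(L)\Bigr)+O(Xw^{-1/2})
\end{equation}
for every interval $I'\subseteq I$ and every $w$-local $\phi$ supported on $\mathcal C$.

Both products are at most $E^{2\ell}\le w^{1/10}$. Apply Lemma~\ref{local} with $z=w$ and $R=\lceil e^{15r}\rceil$. Replacing $\phi$ by $\phi_1\one_{\mathcal C}$ changes each side by $O(E^{2\ell}X/w)$. The new function is a combination of classes $b\bmod q$ contained in $\mathcal C$, with $q\mid P(w)^2$. The moduli, and the total size of the coefficients, are at most $\exp(e^{31r})$.

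Since $e^{31r}=(\log x)^{o(1)}$, the substitution $N=qn+b$ with $0\le b<q$ gives forms to which the hypothesis applies at both ends of $I'$. The class therefore contributes
\[
\gamma|I'|\,\E\Bigl(\one_{b\bmod q}\prod_{L\in\mathcal F}\Lambda_w(L)\Bigr)+O\bigl(X\exp(-(\log x)^{\ve/2})\bigr).
\]
Here $\gamma=\prod_{p>w}(1-|\mathcal F|/p)(1-1/p)^{-|\mathcal F|}=1+O(\ell^2/w)$ is the same for all classes. Summing over them proves \eqref{model}.

Suppose now that $j_0$ is isolated. In \eqref{balanced} multiply out the factors $\xi(n_j)$ with $j\ne j_0$, and absorb the factors $\Lambda_w$ into $\phi$ after rescaling. If two different forms with the same anchor carry $\Lambda'$, the term vanishes. This is because $mp=m'p'$ is impossible for $m\ne m'$ and primes $p,p'>2M$. A repeated form gives a power of $\log L(N)$, which we remove by partial summation.

What is left is a difference of two sums of the type \eqref{model}. In the first, the forms of step $j_0$ are adjoined to $\mathcal F$, which is allowed because $j_0$ is isolated. In the second, $\prod_i\Lambda_w(L_{j_0i})$ is absorbed into $\phi$. The two main terms are equal. Hence the sum in \eqref{balanced} is $O(4^\ell E^{4\ell}Xw^{-1/2})$, which is small enough.
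\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5}]
Take $r=r(x)$. Higher prime powers are negligible. By \eqref{few}, with $z=\sqrt x$ and with $z=w$, and by Lemmas~\ref{main} and~\ref{primes}, we may replace each $\Lambda$ by $\Lambda_w$ with an error $O(e^{-r})$. The resulting average is $(\mathfrak S(\cH)+O(1/w))A(x,w)$. Since $\log x\le w\le x^{\eta(x)}$, Theorem~\ref{th3} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th4}}\label{sec4}

As in \cite{Lic1,LT}, we first discard the $n+d$ with an untypical factorization. We then enlarge the range of $n$ to the sifted set of Lemma~\ref{sieve}, which costs a factor $e^{O(r)}$. Lemma~\ref{main} removes the sifting altogether. The loss is recovered from the following theorem of Matom\"aki, Radziwi\l\l\ and Tao \cite[Theorem 2.3]{MRT}. We write $e(t)=e^{2\pi it}$.

\begin{lemma}\label{mrt}
Let $Y,H,W\ge10$ satisfy
\[
(\log H)^5\le W\le\min\{H^{1/250},(\log Y)^{1/125}\}.
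\]
Put $P_1=W^{200}$, $Q_1=H/W^3$ and, for $j>1$,
\[
\log P_j=j^{4j}(\log Q_1)^{j-1}\log P_1,\qquad \log Q_j=j^{4j+2}(\log Q_1)^j.
\]
Let $J$ be maximal with $\log Q_J\le(\frac12\log Y)^{1/2}$. Let $\mathcal S$ be the set of $n\le Y$ with a prime factor in each $[P_j,Q_j]$, $j\le J$. Suppose that $g$ is multiplicative, $|g|\le1$, and
\begin{equation}\label{distance}
\sum_{p\le Y}\frac{1-\operatorname{Re}g(p)\overline\chi(p)p^{-it}}p\ge3\log W
\end{equation}
for all $|t|\le Y$ and all Dirichlet characters $\chi$ of modulus at most $W$. Then, for every real $\alpha$,
\[
\int_{\mathbb R}\Bigl|\sum_{y\le n\le y+H}\one_{\mathcal S}(n)g(n)e(\alpha n)\Bigr|\,dy
\ll\frac{(\log H)^{1/4}\log\log H}{W^{1/4}}\,HY.
\]
\end{lemma}

Suppose that $Y$ is large and $g(p)=-1$ for $p>\exp(\sqrt{\log Y})$. The Vinogradov--Korobov zero-free region then shows that the sum in \eqref{distance} is at least $\frac14\log\log Y$ (see \cite[Section 1.1]{LT}). So \eqref{distance} holds for such $g$.

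Let $\mathcal A$ be the set of $n\sim x$ with $P^-(P_\cH(n))>x^c$. Lemma~\ref{brun} gives $|\mathcal A|\ll x(\log x)^{-k}$. Take
\[
r=r(x),\qquad z=x^{\exp(-16r)},\qquad W=e^{200kr},\qquad Y=3x.
\]
We may assume that $H$ is an integer. We may also assume that $H\ge W^{250}$, since otherwise $\log H\ll r$ and the theorem is trivial. Note that $\log H\le r^2/2$. The conditions on the parameters in Lemmas~\ref{sieve} and~\ref{mrt} are now satisfied. Put
\[
\lambda^*(n)=\lambda(n)\one_{\mathcal S}(n)\one_{\omega^*(n)\ge r},\qquad
D(n)=\sum_{1\le d\le H,\ d\notin\cH}b_d\lambda^*(n+d).
\]

Let $1\le d\le H$ and $d\notin\cH$. The primes $p\ge P_1$ dividing $\prod_i(d-h_i)$ have a reciprocal sum $O((\log H)/P_1)=O(1)$. By Lemma~\ref{brun}, the number of $n\in\mathcal A$ with $n+d\notin\mathcal S$ is therefore
\[
\ll\frac x{(\log x)^k}\sum_{j\le J}\frac{\log P_j}{\log Q_j}\ll\frac x{(\log x)^k}\cdot\frac r{\log H}.
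\]
The $n$ with $\omega^*(n+d)<r$ are covered by \eqref{few}, as $e^{-r}\ll r/\log H$. The shifts $d\in\cH$ contribute $O(|\mathcal A|)$. By Cauchy's inequality it now suffices to prove that
\begin{equation}\label{goal}
\sum_{n\in\mathcal A}|D(n)|^2\ll H^2x(\log x)^{-k}e^{-2r}.
\end{equation}

Take $V$ and $\xi$ from Lemma~\ref{sieve}. Then $\one_{\mathcal A}\le V(1+\xi)$ and $V\ll(\log w/\log z)^k=e^{31kr}(\log x)^{-k}$. Hence
\begin{equation}\label{major}
\sum_{n\in\mathcal A}|D(n)|^2\ll\frac{e^{31kr}}{(\log x)^k}
\Bigl(\sum_{n\sim x}\xi(n)|D(n)|^2+\sum_{n\sim x}|D(n)|^2\Bigr).
\end{equation}

In the first sum we open the square. The diagonal terms give $O(Hx)$, because $\sum_{n\sim x}|\xi(n)|\ll x$ by Lemma~\ref{brun}. On $[1,Y]$, inclusion--exclusion writes $\lambda\one_{\mathcal S}$ as a signed sum of $2^J$ multiplicative functions bounded by $1$. Also $4^J\le\log Q_J\le\log x$. For each pair $d\ne d'$, Lemma~\ref{main} thus gives the bound $O(4^Jxe^{-r^2/(4k+4)})=O(x/\log x)$. Therefore
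\begin{equation}\label{first}
\sum_{n\sim x}\xi(n)|D(n)|^2\ll Hx+H^2x/\log x\ll H^2x/W.
\end{equation}

For the second sum we use
\[
\one_{\omega^*(n)\ge r}=1-\sum_{0\le j<r}\int_0^1e\bigl(t(\omega^*(n)-j)\bigr)\,dt.
\]
Each function $\lambda(n)e(t\omega^*(n))$ is multiplicative and satisfies \eqref{distance}. Lemma~\ref{mrt}, together with the trivial bound $H$ for a short sum, gives
\[
\sum_{a\in\mathbb Z}\Bigl|\sum_{a<n\le a+H}\lambda^*(n)e(\alpha n)\Bigr|^2\ll rW^{-1/5}H^2x.
\]
Put $\Phi(\alpha)=\sum_n\lambda^*(n)e(\alpha n)$. By Parseval's identity the left side equals
\[
\int_0^1|\Phi(\alpha+t)|^2\Bigl|\sum_{d\le H}e(dt)\Bigr|^2dt.
\]
So the integral of $|\Phi|^2$ over any arc of length $1/H$ is $O(rW^{-1/5}x)$.

Divide $\mathbb R/\mathbb Z$ into $H$ such arcs, and put $\beta(\alpha)=\sum_{d\le H,\,d\notin\cH}b_de(-d\alpha)$. Choose a point of each arc at which $|\beta|$ is largest. These points fall into three $1/H$-spaced families. By the large sieve inequality, the values of $|\beta|^2$ at them have sum $O(H^2)$. Consequently
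\begin{equation}\label{second}
\sum_{n\in\mathbb Z}|D(n)|^2=\int_0^1|\Phi(\alpha)|^2|\beta(\alpha)|^2\,d\alpha\ll rW^{-1/5}H^2x.
\end{equation}
Since $W^{1/5}=e^{40kr}$, the estimates \eqref{major}--\eqref{second} imply \eqref{goal}. This proves Theorem~\ref{th4}.

\section{Concluding remarks}\label{sec5}

Theorem~\ref{th4} has the absolute value inside the sum over $n$, so it passes to subsets. Let $\mathcal B$ be any set of $\gg x/(\log x)^k$ integers $n\sim x$ with $P^-(P_\cH(n))>x^c$. Then, for almost all $d\le(\log x)^\ve$, asymptotically half of the numbers $n+d$ with $n\in\mathcal B$ have an odd number of prime factors. This applies unconditionally to every set of primes of positive relative density in $(x,2x]$. It applies to the twin primes in any such interval in which they have the expected order of magnitude.

The quantity $\sqrt{\log\log x}$ has a simple origin. A typical integer has about $r$ prime factors below $\exp(e^r)$. Each of them gains a factor $K=e^r$ in Lemma~\ref{main}. The total gain $e^{r^2}$ has to exceed a power of $\log x$, which is the size of the sieve weight. The walk must be longer than the logarithm of the window, so it has $e^{O(r)}$ steps. Every step carries its own sieve, and all of them must fit into an interval of length about $x$. This limits the sifting to $x^{\exp(-O(r))}$. If Theorem~\ref{th2} held with $z=x^c$, the average in Theorem~\ref{th1} could be taken over a range that grows arbitrarily slowly. We cannot prove this.

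Finally, the condition $d,d'\notin\cH$ is essential to the argument. The edges of the graph come from the small prime factors of $n+d$ and $n+d'$, so these two numbers cannot themselves be sifted. In particular, we do not decide the parity of $\Omega(p+2)$ under the restriction $P^-(p+2)>p^c$. That is the form of the parity phenomenon relevant to the twin prime conjecture.

\end{document}
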